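\documentclass[a4paper,USenglish,numberwithinsect]{lipics-v2019}

\title{Long Alternating Paths Exist in Almost All Point Sets}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Computational geometry}
\keywords{Non-crossing path, bichromatic point sets, random point sets}
\nolinenumbers
\hideLIPIcs

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\maketitle

\begin{abstract}
Any $n$ red and $n$ blue points in general position in the plane admit a non-crossing alternating path with $n$ vertices. Mulzer and Valtr improved this to $(1+\eps)n$ for points in convex position. For general position, no improvement is known.

We show that $(1+\eps)n$ also holds for almost all point sets. If $2n$ points are drawn at random from a convex body, then, except with exponentially small probability, \emph{every} coloring with $n$ red and $n$ blue points admits a non-crossing alternating path with $(1+\eps)n$ vertices. The main tool is a structure theorem for arbitrary point sets: if there is no long path, then on one side of a halving line, the points of one color are covered by few cones that avoid the other color. It also gives the bound $n+\Omega(n/k)$ for every point set whose monochromatic islands have at most $k$ points. We do not obtain a linear improvement for all point sets, and that question remains open.
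\end{abstract}

\section{Introduction}

Around 1989, Erd\H{o}s asked how many of $n$ red and $n$ blue points in convex position can always be visited by a non-crossing path whose vertices alternate in color; see~\cite{BMP,KPT}. The question is just as natural for points in general position. In both versions, one cuts the set by a halving line and uses the majority color on each side. This gives a path with $n$ vertices~\cite{AGHNR}.

Mulzer and Valtr~\cite{MV} broke this barrier in the convex case. Their proof treats the coloring as a circular word. In general position there is no such word, because the order in which the points on one side of the line can be visited depends on where the path is on the other side. According to a recent paper of Soukup~\cite{Soukup}, the bound $n$ is still the best one known there.

We break the barrier for typical point sets. Only the points are random. The coloring is chosen afterwards, by an adversary who knows them.

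\subsection{The setting}

Let $P$ be a set of $2n$ points in the plane in \emph{general position}, i.e., with no three on a line. A coloring of $P$ is \emph{balanced} if it has $n$ red and $n$ blue points. An \emph{alternating path} is a sequence of distinct points of $P$ in which consecutive points have different colors, such that the segments between consecutive points form a simple polygonal curve. Its \emph{length} is its number of vertices. For a colored set $P$, we write $\ell(P)$ for the maximum length of an alternating path. An \emph{island} is a subset $T\subseteq P$ with $\conv(T)\cap P=T$.

Throughout, $K$ is a convex body in the plane, and $\mu$ is a probability measure on $K$ whose density lies between two positive constants $f_-$ and $f_+$. A \emph{$\mu$-random set} consists of $2n$ independent random points whose distributions average to $\mu$. The main example is an independent sample from $\mu$. Another is the jittered grid: divide a square into $2n$ equal cells, and pick one uniform point in each. A $\mu$-random set is in general position with probability $1$.

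\subsection{Previous results}

Abellanas, Garc\'ia, Hern\'andez, Noy, and Ramos~\cite{AGHNR} showed that if a line separates the two colors, then there is an alternating path through all points. This implies $\ell(P)\ge n$ for every balanced coloring.

For convex position, Kyn\v{c}l, Pach, and T\'oth~\cite{KPT} proved the lower bound $n+\Omega(\sqrt{n/\log n})$, M\'esz\'aros~\cite{Meszaros} proved $n+\Omega(\sqrt n)$, and Mulzer and Valtr~\cite{MV} proved $(1+\eps)n$. Cs\'oka, Bl\'azsik, Kir\'aly, and Lenger~\cite{CBKL} constructed colorings of convex sets with $\ell(P)\le(4-2\sqrt2)n+o(n)$.

Outside convex position, the known results concern special configurations that have an alternating path through all points. Examples are double chains in which neither chain is too short, due to Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r}, and Valtr~\cite{CKMSV}, and sets consisting of red--blue twins, due to Soukup~\cite{Soukup}.

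\subsection{Our results}

\begin{theorem}
\label{thm:main}
There are constants $\eps,\gamma>0$, depending only on $\mu$, such that the following holds for all large $n$. With probability at least $1-e^{-\gamma n}$, every balanced coloring of a $\mu$-random set of $2n$ points admits an alternating path of length at least $(1+\eps)n$.
\end{theorem}

Our second result needs no randomness.

\begin{theorem}
\label{thm:islands}
Let $P$ be any set of $n$ red and $n$ blue points in general position. If every monochromatic island of $P$ has at most $k$ points, then
\[
\ell(P)\ge n+\left\lfloor \frac{n}{4k+1}\right\rfloor-1 .
\]
\end{theorem}

Both theorems come from Proposition~\ref{prop:cones}. It is a counterpart for general position of the fact that a convex set with many color changes has a long alternating path; see \cite[Lemma~3.2]{KPT} and \cite[Theorem~2.1]{MV}. Its proof adds detours to the hull-peeling procedure of Abellanas et al.~\cite{AGHNR}. Theorems~\ref{thm:main} and~\ref{thm:islands} neither use nor imply the theorem of Mulzer and Valtr.

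\section{Long paths or few cones}
\label{sec:cones}

This section is deterministic. All point sets in it are in general position.

\subsection{Bridges and zigzags}

Fix a vertical line $\sigma$. A finite set $S$ \emph{straddles} $\sigma$ if it has points on both sides of $\sigma$ and none on $\sigma$. The \emph{bridge} of such a set is the edge of its upper hull that crosses $\sigma$. It has a left and a right endpoint, and all other points of $S$ lie below the line through it. A point is \emph{above $S$} if it lies strictly above this line.

\begin{lemma}
\label{lem:above}
Let $S'$ arise from $S$ by deleting points on one side of $\sigma$, and suppose that both sets straddle $\sigma$. Let $v\notin S'$ be a point on that same side. If $v$ is above $S$, or if $v$ is an endpoint of the bridge of $S$, then $v$ is above $S'$.
\end{lemma}

\begin{proof}
Say that the deleted points are on the left. Let $L$ and $L'$ be the lines through the two bridges. At $\sigma$, the line $L'$ is not higher than $L$. At the right endpoint of the old bridge, which belongs to $S'$, it is not lower than $L$. Hence $L'$ is nowhere higher than $L$ to the left of $\sigma$. Thus $v$ lies on or above $L'$, and by general position it is not on $L'$.
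\end{proof}

A path $v_1,v_2,\dots$ is non-crossing if, for each $i$,
\begin{equation}
\label{equ:peel}
\text{the segment } v_iv_{i+1}\text{ is disjoint from }\conv\{v_j: j\ge i+2\}.
\end{equation}
We build paths while maintaining a set $S$ of available points. All future vertices are taken from $S$, and a point is removed from $S$ when it is appended to the path. Suppose that the last vertex $v$ is above $S$, and that we append an endpoint $w$ of the bridge. Then $vw$ is disjoint from $\conv(S\setminus\{w\})$, so (\ref{equ:peel}) holds for this edge. By Lemma~\ref{lem:above}, $w$ is above the new set $S$, provided that it still straddles $\sigma$.

In particular, suppose that $S$ is red on one side and blue on the other, and that $v$ is above $S$. Suppose also that the color of $v$ occurs in $S$ as often as the other color, or once less. Then we can extend the path through all of $S$, by always appending the endpoint of the required color and finishing with the last remaining point. This is the procedure from~\cite{AGHNR}. We call it a \emph{zigzag}.

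\begin{lemma}
\label{lem:cell}
Let $C$ be a convex region, and let $s$ be a colored point on its boundary.
\begin{enumerate}
\item[(a)] If the interior of $C$ contains $k$ red and $k$ blue points, then there is an alternating path that starts at $s$ and continues through at least $k$ interior points of $C$.
\item[(b)] Let $t$ be another colored point on the boundary of $C$. Suppose that the interior of $C$ contains $k\ge2$ red points on one side of the line $st$ and $k$ blue points on the other side. Then there is an alternating path from $s$ to $t$ through at least $2k-1$ interior points of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sigma$ be a line through $s$ with $k$ of the $2k$ points on each side. Rotate the plane so that $\sigma$ is vertical and enters $C$ downward from $s$. If one side has $x$ red points, then the other side has $x$ blue points. So we can select $\lceil k/2\rceil$ points of one color on the left and equally many of the other color on the right. The point $s$ is above the selected set, and a zigzag gives the path.

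(b) Let $\sigma$ be the line $st$, with $s$ on top. If $s$ and $t$ have different colors, keep all $2k$ points. Otherwise, drop one point of the color of $s$. Every bridge crosses $\sigma$ between $s$ and $t$. So a zigzag can start at $s$, and $t$ lies below the line through every bridge that it uses. Hence (\ref{equ:peel}) still holds when we append $t$.
\end{proof}

\subsection{Detours}

Suppose that a zigzag uses the red points on the left and the blue points on the right. We would like to pick up some blue points on the left as well. The next proposition says that this works unless these points come in few batches. An \emph{upper halfplane} is the set of points on or above a non-vertical line.

\begin{proposition}
\label{prop:cones}
Let $R$ be a set of red points and $X$ a set of blue points, both to the left of $\sigma$. Let $B$ be a nonempty set of blue points to the right of $\sigma$, with $|R|=|B|+q$ and $q\ge1$. For $x\in X$, let $s(x)$ be the number of points $y\in R$ such that $x$ lies below the line through $y$ and some point of $B$.

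Then there is an alternating path of length $2|R|-1$, or $X$ can be partitioned into at most $2q$ groups $T$, each with an \emph{apex} $b_T\in B$, such that the \emph{cones} $C_T=\conv(T\cup\{b_T\})$ have the following properties.
\begin{enumerate}
\item[(i)] No cone contains a point of $R$.
\item[(ii)] Any two cones are disjoint or meet only in a common apex.
\item[(iii)] Each cone $C_T$ lies in an upper halfplane that, for every $x\in T$, contains at most $2s(x)+q+2$ points of $R\cup B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Initially, $S=R\cup X\cup B$. To \emph{clear} $S$ means to remove the left endpoint of the bridge repeatedly, as long as this endpoint is blue. We begin by clearing $S$, and the removed points form a group. (Empty groups are always ignored.) The red left endpoint of the bridge becomes the first vertex of the path.

We continue in rounds. At the beginning of each round, the last vertex is a point of $R$ that is above $S$. Let $g$ be the number of points of $X$ on the path. We maintain the equation
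\begin{equation}
\label{equ:count}
|R\cap S|-|B\cap S|=q-1-g .
\end{equation}
A round is started whenever $g<q-1$ and $|B\cap S|\ge2$. In this situation $|R\cap S|\ge3$, so $S$ straddles $\sigma$ throughout the round. Let $a$ and $b$ be the left and the right endpoint of the bridge.

\subparagraph{Case 1: $a$ is blue.}
Append $x=a$, clear $S$, and append the red left endpoint of the bridge. The last step is allowed because $x$ stays above $S$ during the clearing, by Lemma~\ref{lem:above}. We call these three steps a \emph{detour through $x$}. The point $x$ and the cleared points form a group.

\subparagraph{Case 2: $a$ is red, and the left endpoint of the bridge of $S\setminus\{b\}$ is red.}
Append $b$, and then append this endpoint.

\subparagraph{Case 3: $a$ is red, and the left endpoint $x$ of the bridge of $S\setminus\{b\}$ is blue.}
Append $b$. Let $L$ be the line $ab$, and let $L'$ be the line through the new bridge. Both endpoints of the new bridge are below $L$, while $a$ is below $L'$. Hence $a$ lies strictly to the left of $x$. Rotate $L'$ counterclockwise about $x$ until it first meets a red point $h\in S$ to the left of $x$. This happens at the latest when it meets $a$. Call the resulting line $L''$.

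All points of $S$ above $L''$ are blue and lie to the left of $x$. Remove them; they form a group, which we call \emph{special}. The line $L''$ is not lower than $L$ at $a$, and it is lower than $L$ at $x$. Thus $b$ is above $L''$. Now append $h$, and make a detour through $x$. The edges $bh$ and $hx$ satisfy (\ref{equ:peel}), since all points of $S$ except $h$ and $x$ are below $L''$. The rest of the detour is valid as in Case~1, since $x$ is still the left endpoint of the bridge when it is appended.

\medskip
Each case preserves (\ref{equ:count}) and ends with a red vertex above $S$. Suppose that $g$ reaches $q-1$. Then we remove all remaining points of $X$. The last vertex stays above $S$, by Lemma~\ref{lem:above}, and $S$ now has equally many red and blue points. A zigzag completes the path. It contains all of $R$ and has red ends, so its length is $2|R|-1$.

Otherwise, we reach $|B\cap S|=1$ with $g\le q-2$, and $q-g$ red points remain. We abandon the path, but we go on removing the left endpoint of the bridge until no point is left on that side. Each maximal sequence of consecutively removed blue points forms a group. Altogether, there are at most $1+2g+(q-g+1)\le2q$ groups.

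It remains to choose the apexes. We also choose a line $L_T$ for each group $T$. For a special group, let $b_T=b$ and $L_T=L''$, in the notation of Case~3. For any other group, let $L_T$ be the line through the bridge just after $T$ has been removed, and let $b_T$ be the right endpoint of that bridge. If nothing remains on the left at that time, let $b_T$ be the last point of $B$, and let $L_T$ be any non-vertical line through $b_T$ that passes below $T$. In every case, using Lemma~\ref{lem:above},
\begin{itemize}
\item all of $C_T$, except possibly $b_T$, lies strictly above $L_T$;
\item all points that remain after the removal of $T$ lie on or below $L_T$.
\end{itemize}

Every removed point is outside the convex hull of the points that remain. Consider the set $S$ just before the first point of $T\cup\{b_T\}$ is removed. Its convex hull contains $C_T$, so $C_T$ contains no red point that was removed earlier. All other red points are on or below $L_T$. This proves (i). Every later cone is spanned by points that remain after $T$, so it lies on or below $L_T$. It can meet $C_T$ only in $b_T$, and then $b_T$ is its apex. This proves (ii).

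For (iii), take the upper halfplane bounded by $L_T$. It contains at most two points of $R\cup B$ that remain after $T$, so we only need to count the points removed before. Fix $x\in T$. A red point that was removed as the left endpoint of a bridge is counted by $s(x)$, because $x$ was still in $S$ at that time. Any other removed red point is the point $h$ of some round, and there are at most $q$ of these. Finally, each round removes at most one point of $B$, and each round is preceded by the removal of a red left endpoint. So at most $s(x)$ points of $B$ were removed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:islands}]
Let $q=\lfloor n/(4k+1)\rfloor$. We may assume $q\ge1$. Take a line $\sigma$ with $n+q$ points on its left and $n-q$ points on its right, and suppose that red is a majority color on the left. Let $R$ and $X$ be the red and the blue points on the left, and let $B$ be the blue points on the right. Then $|B|=n-|X|=|R|-q>0$.

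If $|X|\le(n-q)/2$, then $|B|\ge(n+q)/2$, and a zigzag on $B$ and equally many points of $R$ has length at least $n+q$. Otherwise, $|X|>(n-q)/2\ge2qk$. By (i) and (ii), the groups in Proposition~\ref{prop:cones} would be monochromatic islands, so $2q$ of them cannot cover $X$. Hence $\ell(P)\ge2|R|-1\ge n+q-1$.
\end{proof}

\section{Existence of long alternating paths in random point sets}

We argue by contradiction. If there is no long path, then the two colors are evenly mixed at large scales (Section~\ref{sec:mixed}). So we can apply Proposition~\ref{prop:cones} with either color in the role of red, and with any direction for $\sigma$. For two suitable directions, the cones that avoid red must cross the cones that avoid blue (Section~\ref{sec:cross}). Their overlap has constant area and contains no point of $P$. It is also determined by only $o(n)$ points, and a random set has no empty region of this kind (Section~\ref{sec:typical}).

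\subsection{Typical point sets}
\label{sec:typical}

A \emph{triangle system} on $P$ is a family $F$ of triangles spanned by points of $P$, each with one vertex marked as its apex, such that any two triangles are disjoint or meet only in a common apex. Let $U(F)$ be the union of the triangles. Extend each triangle to the closed unbounded angular sector at its apex, and let $W(F)$ be the union of these sectors.

We use a theorem of Ajtai, Chv\'atal, Newborn, and Szemer\'edi~\cite{ACNS}: there is an absolute constant $c$ such that any $t$ points in the plane carry at most $c^t$ non-crossing straight-line graphs.

\begin{lemma}
\label{lem:typical}
For every $\zeta>0$, there are $\delta,\gamma>0$ such that, for large $n$, a $\mu$-random set $P$ has the following property with probability at least $1-e^{-\gamma n}$. For any two triangle systems $F,F'$ on $P$ with at most $\delta n$ triangles each, and for $Z=W(F)$ and $Z=U(F)\cap U(F')$,
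\[
\left|\frac{|P\cap Z|}{2n}-\mu(Z)\right|\le\zeta .
\]
\end{lemma}

\begin{proof}
Let $t=\lceil6\delta n\rceil$. Fix $t$ of the $2n$ random points, and condition on their positions. The sides of a triangle system on these points form a non-crossing graph, and the triangles are faces of this graph. There are fewer than $2t$ faces, and each is either unused or has one of three possible apexes. So there are at most $(16c)^{2t}$ pairs of systems on the fixed points.

Let $Z$ be a region defined by such a pair. The number of the other points that fall into $Z$ is a sum of independent indicator variables, and its mean is within $t$ of $2n\mu(Z)$. By Hoeffding's inequality~\cite{Hoeffding}, it deviates from its mean by more than $\zeta n$ with probability at most $2e^{-\zeta^2n}$. If it does not, and if $2t\le\zeta n$, then $Z$ satisfies the claimed inequality.

Any two systems with at most $\delta n$ triangles each have at most $t$ vertices in total. So the failure probability is at most
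\[
\binom{2n}{t}(16c)^{2t}\cdot4e^{-\zeta^2n},
\]
which is exponentially small if $\delta$ is small enough.
\end{proof}

\subsection{Short paths force mixed colors}
\label{sec:mixed}

We need two classical facts. First, a probability measure in the plane is determined by its values on halfplanes~\cite{CW}. Second, if probability measures converge weakly to a measure with a density, then the convergence is uniform over all convex sets~\cite{Rao}. The \emph{empirical measure} of a finite set is the uniform distribution on it.

Like Lemma~3.1 of~\cite{KPT}, the next lemma gains from two adjacent regions with opposite majorities.

\begin{lemma}
\label{lem:mixed}
Consider a sequence of point sets $P\subset K$ in general position, with $n$ red and $n$ blue points, where $n\to\infty$. Suppose that their empirical measures converge weakly to $\mu$, and that $\ell(P)\le(1+o(1))n$. Then every convex set $C$ contains $(\mu(C)+o(1))n$ points of each color, uniformly in $C$.
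\end{lemma}

\begin{proof}
Take any subsequence along which the empirical measures of the red and of the blue points converge, to $\mu_r$ and $\mu_b$. Then $\mu_r+\mu_b=2\mu$, so both limits have densities. By the two facts, it suffices to show that $\nu=\mu_r-\mu_b$ vanishes on every halfplane. By continuity, we may restrict ourselves to halfplanes $H$ for which $\mu(H)$ is a multiple of $\tau=2^{-j}$, for some $j$. We use induction on $j$. The case $j=0$ is trivial.

Let $\mu(H)$ be an odd multiple of $\tau$, with $j\ge1$, and let $s_0t_0$ be the chord of $K$ on the boundary of $H$. Rotate $H$ about $s_0$ to get a halfplane $H^-$ of measure $\mu(H)-\tau$. Rotate $H$ about $t_0$ to get a halfplane $H^+$ of measure $\mu(H)+\tau$. Within $K$, we have $H^-\subseteq H\subseteq H^+$. By induction, $\nu(H^-)=\nu(H^+)=0$. Therefore
\[
\nu(H\setminus H^-)=\nu(H)\qquad\text{and}\qquad\nu(H^+\setminus H)=-\nu(H).
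\]
Each of these two regions has measure $\tau$. So one of them contains $(\tau+|\nu(H)|/2+o(1))n$ red points, and the other one contains the same number of blue points, up to $o(n)$.

Choose points $s,t\in P$ that converge to $s_0,t_0$. Choose halfplanes $G^-$ and $G^+$ that converge to $H^-$ and $H^+$, such that $s$ is the only point of $P$ on the boundary of $G^-$, and $t$ is the only one on the boundary of $G^+$. For large $n$, the point $s$ is in the interior of $G^+$, and $t$ is outside $G^-$. Divide the plane into three convex cells: $G^-$, $G^+\setminus G^-$, and the rest.

Apply Lemma~\ref{lem:cell}(a) to the first cell, starting at $s$, and to the third cell, starting at $t$. In the limit, these two cells have total measure $1-2\tau$, and $\nu$ vanishes on each. So the two paths together have at least $(1-2\tau-o(1))n$ vertices. Lemma~\ref{lem:cell}(b) gives a path from $s$ to $t$ in the middle cell with at least $(2\tau+|\nu(H)|-o(1))n$ vertices. The three paths combine into one, so
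\[
\ell(P)\ge(1+|\nu(H)|-o(1))n .
\]
Hence $\nu(H)=0$.
\end{proof}

\subsection{Two crossing directions}
\label{sec:cross}

A \emph{frame} is a line $\sigma$ that halves $\mu$, together with a choice of an upward direction along $\sigma$ and of a left side. Given a frame, we regard $\sigma$ as vertical. In the next lemma, the words left, right, upper, and below refer to frame $i$ whenever the index $i$ is present.

\begin{lemma}
\label{lem:frames}
There are two frames $\sigma_1,\sigma_2$, two disks $Q_1,Q_2\subset K$, and constants $\eta,\lambda>0$ with the following properties. For $i=1,2$, let $\sigma_i'$ be any line parallel to $\sigma_i$ at distance at most $\lambda$. Then $Q_i$ lies to the left of $\sigma_i'$, and:
\begin{enumerate}
\item[(a)] Consider the points $y\in K$ to the left of $\sigma_i'$ such that some point of $Q_i$ lies below the line through $y$ and some point of $K$ to the right of $\sigma_i'$. These points are covered by two convex sets of total measure at most $\eta/10$.
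\item[(b)] Call a segment \emph{$i$-shallow} if it joins a point of $Q_i$ to a point of $K$ to the right of $\sigma_i'$, and if it lies in an upper halfplane of measure less than $\eta$. Then every $1$-shallow segment crosses every $2$-shallow segment in a single point, which lies at least $\lambda$ to the left of $\sigma_1'$ and at least $\lambda$ to the left of $\sigma_2'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_0$ be an extreme point of $K$. Choose points $w_2,z_1,z_2,w_1$ on the boundary of $K$, in this order and close to $z_0$, with $z_0$ strictly between $z_1$ and $z_2$. Let $\sigma_i$ be the line through $w_i$ that halves $\mu$. Its upward direction points toward $w_i$, and its left side is the one containing $z_1$ and $z_2$.

Both lines are close to the halving line through $z_0$. They cross in a point $m\in K$, and the two thin sectors between them have equal measure. The density of $\mu$ is bounded above and below, so the lengths of these sectors have a bounded ratio. Consequently, there is a compact convex set $M$ in the interior of $K$ whose interior contains $m$, for all choices of the four points close enough to $z_0$. Fix $\eta>0$ such that every halfplane that meets $M$ has measure at least $\eta$.

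(a) Let $N_i$ be the vertical strip between $z_i$ and $\sigma_i$, and let $H_i$ be the upper halfplane bounded by the line $z_iw_i$. We now fix the four points, so close to $z_0$ that $\mu(N_i)+\mu(H_i)\le\eta/20$.

Suppose that $y$ is to the left of $\sigma_i'$ and that $x\in Q_i$ lies below the line $yb$, where $b\in K$ is to the right of $\sigma_i'$. Then $y$ lies in the vertical strip between $x$ and $\sigma_i'$, or $y$ lies to the left of $x$ and above the line $xb$. The part of $K$ to the right of $\sigma_i$ lies below the line $z_iw_i$. So if $\lambda$ is small, and if $Q_i$ is a small disk close to $z_i$, then in the second case $y$ lies in a small neighborhood of $H_i$. Slight enlargements of $N_i$ and $H_i$ thus satisfy (a).

(b) Let $D$ be the part of $K$ to the left of both $\sigma_1$ and $\sigma_2$. It is convex, and its boundary consists of the arc from $w_2$ to $w_1$ and the segments $w_1m$ and $mw_2$. Let $I_i$ be the closed segment of $\sigma_i$ from $w_i$ to the topmost point of $M\cap\sigma_i$.

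Take $p_1\in I_1$ and $p_2\in I_2$. The points $p_2,z_1,z_2,p_1$ appear in this cyclic order on the boundary of $D$. No three of them are collinear, since otherwise $z_0$ or $m$ would lie in the relative interior of a boundary segment of $D$. Hence the segments $z_1p_1$ and $z_2p_2$ cross in an interior point of $D$. Since $I_1\times I_2$ is compact, there is a $\rho>0$ such that they still cross, at least $\rho$ to the left of both $\sigma_1$ and $\sigma_2$, when each of the four endpoints is moved by at most $\rho$.

An $i$-shallow segment lies in an upper halfplane that misses $M$. For small $\lambda$, the line $\sigma_i'$ meets $M$. So the segment crosses $\sigma_i'$ in a point of $K$ above $M\cap\sigma_i'$. If $\lambda\le\rho/2$ is small enough, this point is within $\rho$ of $I_i$. We also choose $Q_i$ within distance $\rho$ of $z_i$, and (b) follows.
\end{proof}

\subsection{Putting it together}

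\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the objects from Lemma~\ref{lem:frames}. Let $\kappa=f_+\operatorname{diam}(K)^2/2$, so that an angular sector with apex in $K$ and angle $\alpha$ has measure at most $\kappa\alpha$. Set
\[
\omega=\frac{f_-\lambda^2\mu(Q_1)\mu(Q_2)}{16\kappa^2}
\qquad\text{and}\qquad
\zeta=\min\left\{\frac{\omega}{2},\frac{\mu(Q_1)}{5},\frac{\mu(Q_2)}{5}\right\}.
\]
Let $\delta$ be given by Lemma~\ref{lem:typical} for this $\zeta$. Call a set $P\subset K$ of $2n$ points \emph{$j$-typical} if
\begin{itemize}
\item it is in general position, and no two of its points span a line parallel to $\sigma_1$ or $\sigma_2$;
\item it satisfies the conclusion of Lemma~\ref{lem:typical};
\item its empirical measure is within $1/j$ of $\mu$ in the L\'evy--Prokhorov metric.
\end{itemize}
For each fixed $j$, a $\mu$-random set is $j$-typical except with exponentially small probability. For the last condition, apply Hoeffding's inequality to the cells of a fine fixed grid.

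It therefore suffices to find a $j$ such that every balanced coloring of every $j$-typical set with $n\ge j$ has $\ell(P)\ge(1+1/j)n$. Suppose that there is no such $j$, and pick a counterexample for each $j$. All asymptotic notation below refers to this sequence. It satisfies the assumptions of Lemma~\ref{lem:mixed}.

By that lemma, there is an integer $d=o(n)$ such that the numbers of red and blue points in any halfplane differ by at most $d$. Set
\[
q=\max\{\ell(P)-n,0\}+d+2=o(n).
\]
Let $\sigma_i'$ be a line parallel to $\sigma_i$ with $n+q$ points on its left and $n-q$ points on its right. It converges to $\sigma_i$, so Lemma~\ref{lem:frames} applies for large $j$.

For $i=1$, let $R$ and $X$ be the red and the blue points to the left of $\sigma_1'$, and let $B$ be the blue points to its right. For $i=2$, make the same definitions with $\sigma_2'$ and with the colors exchanged. In both cases, $|R|=|B|+q$, the set $B$ is nonempty, and
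\[
2|R|-1\ge n+q-d-1>\ell(P).
\]
Hence Proposition~\ref{prop:cones} gives at most $2q$ cones for each $i$.

Consider a group $T$ for frame $i$ with at least two points in $Q_i$. Let $u$ and $v$ be the two extreme points of $T\cap Q_i$ as seen from $b_T$, and form the triangle $uvb_T\subseteq C_T$ with apex $b_T$. By property (ii), these triangles form a triangle system $F_i$. It has at most $2q\le\delta n$ members for large $j$.

\begin{claim}
\label{clm:shallow}
In every triangle of $F_i$, each segment from the apex to the opposite side is $i$-shallow.
\end{claim}

\begin{proof}
Let $T$ be the group of the triangle, and let $x\in T\cap Q_i$. By Lemma~\ref{lem:frames}(a) and Lemma~\ref{lem:mixed}, we have $s(x)\le(\eta/10+o(1))n$. By property (iii), the triangle lies in an upper halfplane $G$ with at most $(\eta/5+o(1))n$ points of $R\cup B$. Applying Lemma~\ref{lem:mixed} to the parts of $G$ on the two sides of $\sigma_i'$ shows that $G$ contains $(\mu(G)+o(1))n$ such points. Hence $\mu(G)<\eta$. The side opposite to the apex lies in $Q_i$, since $Q_i$ is convex.
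\end{proof}

\begin{claim}
\label{clm:angles}
The angles at the apexes of the triangles of $F_i$ sum to at least $\mu(Q_i)/(4\kappa)$.
\end{claim}

\begin{proof}
The set $W(F_i)$ contains all points of $X\cap Q_i$, except for at most one point per group. By Lemma~\ref{lem:mixed}, these are $(\mu(Q_i)-o(1))n$ of the $2n$ points. Since $P$ is typical,
\[
\mu(W(F_i))\ge\mu(Q_i)/2-\zeta-o(1)\ge\mu(Q_i)/4 .
\]
The claim follows from the choice of $\kappa$.
\end{proof}

Now take triangles $\Delta_1\in F_1$ and $\Delta_2\in F_2$, with apexes $b_1,b_2$ and apex angles $\alpha_1,\alpha_2$. By Claim~\ref{clm:shallow} and Lemma~\ref{lem:frames}(b), every segment from $b_1$ to the opposite side of $\Delta_1$ crosses every segment from $b_2$ to the opposite side of $\Delta_2$. Moreover, all of $\Delta_1\cap\Delta_2$ lies at least $\lambda$ to the left of both $\sigma_1'$ and $\sigma_2'$. In particular, it has distance at least $\lambda$ from both apexes.

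Map each point of $\Delta_1\cap\Delta_2$ to its pair of polar angles around $b_1$ and $b_2$. The image is a full rectangle of area $\alpha_1\alpha_2$. The gradient of each polar angle has length at most $1/\lambda$, so the Jacobian of the map is at most $1/\lambda^2$ in absolute value. Thus $\Delta_1\cap\Delta_2$ has area at least $\lambda^2\alpha_1\alpha_2$.

Different pairs $(\Delta_1,\Delta_2)$ have disjoint intersections. Summing over all pairs and using Claim~\ref{clm:angles}, we get
\[
\mu\bigl(U(F_1)\cap U(F_2)\bigr)\ge f_-\lambda^2\cdot\frac{\mu(Q_1)}{4\kappa}\cdot\frac{\mu(Q_2)}{4\kappa}=\omega>\zeta .
\]
Since $P$ is typical, $U(F_1)\cap U(F_2)$ contains a point $p\in P$. This point lies to the left of $\sigma_1'$ and in a cone for the first frame, so it is not red, by property (i). In the same way, the second frame shows that $p$ is not blue. This contradiction proves the theorem.
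\end{proof}

\section{Conclusion}

The trivial bound for alternating paths can be improved by a linear term for all colorings of almost all point sets, and for all colorings without large monochromatic islands. Our proof of Theorem~\ref{thm:main} uses compactness and gives no explicit value of $\eps$. It would be interesting to know whether random sets always admit paths longer than the convex upper bound $(4-2\sqrt2)n$, or even paths of length $(2-o(1))n$.

The main open problem is whether $(1+\eps)n$ holds for every point set in general position. Proposition~\ref{prop:cones} restricts any counterexample: in every direction, one color on one side of a nearly halving line must be covered by $o(n)$ cones that avoid the other color. Such covers can exist in convex position, where the theorem of Mulzer and Valtr gains for a different reason. A proof for all point sets will have to account for both mechanisms.

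\end{document}
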